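\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ux}{\underline x}
\newcommand{\RG}{\mathbf R\Gamma_{\mathfrak m}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\rperf}{R_{\mathrm{perf}}}
\newcommand{\qlim}{\mathfrak q^{\lim}}
\newcommand{\qs}{\mathfrak q^{F\textrm{-lim}}}
\newcommand{\qlf}{(\mathfrak q^{\lim})^F}
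\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{Buchsbaum theory for Frobenius closure beyond weak $F$-nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\fm,k)$ be a local ring of prime characteristic and positive dimension whose completion is unmixed. We prove that $e(\fq)-\ell(R/\qlf)$ is the same for all parameter ideals $\fq$ if and only if $\fm\qlf\subseteq\fq$ for all $\fq$, if and only if the Frobenius closure truncation of $\RG R$ is a complex of $k$-vector spaces. Goel, Maddox, Miller, Quy and Simpson proved such a theorem for the ideals $\fq^F+\qlim$ in $F$-finite weakly $F$-nilpotent rings. We show that their version holds whenever $R$ is weakly $F$-nilpotent or $k$ is perfect, and that it fails in general. We also determine the reduced generalized Cohen--Macaulay rings for which $e(\fq)-\ell(R/\fq^F)$ is constant.
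\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of dimension $d>0$. The colength of a parameter ideal $\fq$ is at least its multiplicity, and $R$ is called \emph{Buchsbaum} when the excess $\ell(R/\fq)-e(\fq)$ is the same for every $\fq$; see \cite{SV86}. Schenzel \cite{Sch82} translated this numerical condition into a homological one: $\tau^{<d}\RG R$ is a complex of $k$-vector spaces, or in symbols $\tau^{<d}\RG R\in D(k)$.

For excellent unmixed rings of characteristic $p>0$, Ma and Quy \cite{MQ22} found a counterpart for tight closure. They showed that four conditions are equivalent: constancy of $e(\fq)-\ell(R/\fq^*)$, constancy of $\ell(\fq^*/\fq)$, the containments $\fm\fq^*\subseteq\fq$, and $\tau^{<d,*}\RG R\in D(k)$. The problem for Frobenius closure was taken up by Goel, Maddox, Miller, Quy and Simpson. Because $\fq^F$ need not contain the limit closure $\qlim$, they introduced the ideals
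\[
\qs:=\fq^F+\qlim\ \subseteq\ \qlf=(\qs)^F,
\]
together with a truncation $\tau^{<d,F}\RG R$ whose top cohomology is $0^F_{H^d_\fm(R)}$. Recall that $R$ is \emph{weakly $F$-nilpotent} if Frobenius acts nilpotently on $H^i_\fm(R)$ for all $i<d$.

\begin{thm}[{\cite[Theorem A]{GMMQS26}}]\label{thm:source}
Let $R$ be excellent and unmixed of characteristic $p>0$, and let $\fq$ run over its parameter ideals. Of the conditions
\begin{enumerate}
\item $e(\fq)-\ell(R/\qs)$ is constant,
\item $\ell(\qs/\fq)$ is constant,
\item $\fm\qs\subseteq\fq$ for all $\fq$,
\item $\tau^{<d,F}\RG R\in D(k)$,
\end{enumerate}
the first two are equivalent. All four are equivalent when $R$ is both $F$-finite and weakly $F$-nilpotent.
\end{thm}

Rings satisfying (a) are called \emph{$F$-Buchsbaum}. The proof of Theorem \ref{thm:source} uses weak $F$-nilpotence to make the perfection $\rperf$ a big Cohen--Macaulay algebra, and $F$-finiteness to make $F^e_*R/R$ finitely generated. The first hypothesis excludes, among others, every $F$-injective ring that is not Cohen--Macaulay. The obstacle to removing the second is discussed in \cite[Remark 4.3]{GMMQS26}. Our main theorem shows that for the ideals $\qlf$ neither hypothesis is needed, nor is excellence.

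\begin{Theoremx}\label{thm:A}
Let $(R,\fm,k)$ be a local ring of characteristic $p>0$ and dimension $d>0$ such that $\widehat R$ is unmixed. The following are equivalent, where $\fq$ runs over the parameter ideals.
\begin{enumerate}
\item $e(\fq)-\ell(R/\qlf)$ is constant.
\item $\ell(\qlf/\fq)$ is constant.
\item $\fm\qlf\subseteq\fq$ for all $\fq$.
\item $\tau^{<d,F}\RG R\in D(k)$.
\end{enumerate}
\end{Theoremx}

We also determine exactly which implications among the original four conditions hold in general.

\begin{Theoremx}\label{thm:B}
Let $R$ be as in Theorem \ref{thm:A}. The conditions of Theorem \ref{thm:source} satisfy
\[
\text{(a)}\Longleftrightarrow\text{(b)}\Longrightarrow\text{(d)}\Longrightarrow\text{(c)}.
\]
Condition (a) holds if and only if (d) holds and every $\qs$ is Frobenius closed. If $k$ is perfect, or if $R$ is weakly $F$-nilpotent, then all four conditions are equivalent.
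\end{Theoremx}

Neither one-way arrow can be reversed, even for $F$-finite complete domains of dimension two (Examples \ref{ex:d-not-a} and \ref{ex:c-not-d}). So Theorem \ref{thm:source} becomes false if weak $F$-nilpotence is simply deleted, and the change of ideal in Theorem \ref{thm:A} is needed. We also prove that $\qs=\qlf$ in a Buchsbaum ring with perfect residue field, and that this equality can fail over an imperfect one. This addresses \cite[Question 3.14]{GMMQS26} for Buchsbaum rings.

The question that motivated \cite{GMMQS26} is when $e(\fq)-\ell(R/\fq^F)$ itself is constant; for earlier work on $\ell(\fq^F/\fq)$ with $\fq$ standard, see \cite{HQ23}. The answer involves a different complex.

\begin{Theoremx}\label{thm:C}
Let $(R,\fm,k)$ be a reduced generalized Cohen--Macaulay local ring of characteristic $p>0$ and dimension $d>0$. Then $e(\fq)-\ell(R/\fq^F)$ is constant if and only if
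\[
\tau^{<d}\RG(\rperf/R)\in D(k).
\]
In this case $\fm\fq^F\subseteq\fq$ for all $\fq$, and $R$ is $F$-Buchsbaum if and only if it is Buchsbaum.
\end{Theoremx}

Constancy of $e(\fq)-\ell(R/\fq^F)$ does not force $R$ to be generalized Cohen--Macaulay (Example \ref{ex:cancel}), and we do not characterize it outside that class.

Throughout, including in the results quoted above, $X\in D(k)$ refers to an isomorphism in the derived category of a regular local ring mapping onto $\widehat R$ (Definition \ref{def:Dk}). This is what the proof of \cite[Theorem 4.2]{GMMQS26} produces, although the statement there refers to $D(R)$. The distinction matters: with isomorphisms in $D(R)$, both Schenzel's criterion and Theorem \ref{thm:source} would fail (Example \ref{ex:DR}).

The proofs in \cite{MQ22,GMMQS26} rely on auxiliary algebras such as $R^+$ and $F^e_*R$. We instead build an auxiliary module from a free resolution of the truncated complex, taken over a complete intersection that maps onto $\widehat R$. The result is a Buchsbaum theory relative to an \emph{arbitrary} submodule of $H^d_\fm(R)$, valid in every characteristic (Theorem \ref{thm:N}), which includes the theorem of Ma and Quy.

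Section \ref{sec:prelim} collects background, and Section \ref{sec:complexes} develops the characteristic-free theory. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:main}. The examples are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We fix a Noetherian local ring $(R,\fm,k)$ of dimension $d>0$. The symbol $\ux=x_1,\dots,x_d$ denotes a system of parameters, and we put $\fq=(\ux)$, $\ux^n=x_1^n,\dots,x_d^n$ and $\fq_n=(\ux^n)$. A quantity is \emph{constant} if it does not depend on $\ux$. The ring $R$ is \emph{unmixed} if $\dim R/\mathfrak p=d$ for all associated primes $\mathfrak p$. It is \emph{generalized Cohen--Macaulay} if $H^i_\fm(R)$ has finite length for $i<d$. The completion $\widehat R$ is unmixed if $R$ is excellent and unmixed, or if $R$ is generalized Cohen--Macaulay of positive depth.

\subsection{Buchsbaum modules and complexes of vector spaces}

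A finitely generated module $M$ is \emph{Buchsbaum} if $\ell(M/\ux M)-e(\ux;M)$ is the same for all systems of parameters of $M$.

\begin{dff}\label{def:Dk}
Fix a surjection $A\to\widehat R$ from a complete regular local ring. Let $X$ be a bounded complex of $R$-modules with $\fm$-power torsion cohomology, so that $X\simeq X\otimes_R\widehat R$. We write $X\in D(k)$ if $X\otimes_R\widehat R$ is isomorphic in $D(A)$ to a complex of $k$-vector spaces.
\end{dff}

Our theorems equate this with conditions that do not mention $A$, so the choice of $A$ does not affect them. Note that $X\in D(k)$ if and only if
\begin{equation}\label{eq:eval}
\Hom_{D(A)}(k[-i],X)\longrightarrow h^i(X)\quad\text{is surjective for all }i.
\end{equation}
Indeed, if \eqref{eq:eval} holds, then each $h^i(X)$ is a $k$-vector space, and lifting bases gives a quasi-isomorphism $\bigoplus_i h^i(X)[-i]\to X$. The converse is clear. In particular, the condition passes to direct summands.

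\begin{thm}\label{thm:classical}
For a finitely generated $A$-module $M$ of dimension $d>0$, the following are equivalent.
\begin{enumerate}
\item $M$ is Buchsbaum.
\item For every system of parameters $\ux$ of $M$, the maximal ideal kills $0:_{M/(x_1,\dots,x_{d-1})M}x_d$.
\item $\tau^{<d}\RG M\in D(k)$.
\end{enumerate}
\end{thm}

For (b), see \cite[Chapter I, Proposition 1.10 and Theorem 1.12]{SV86}. Part (c) is Schenzel's criterion \cite{Sch82}. By \eqref{eq:eval}, it says that $\Ext^i_A(k,M)\to H^i_\fm(M)$ is onto for $i<d$. Since $A$ is regular, this is St\"uckrad's surjectivity criterion; see \cite[Theorem 3.4]{Tru86}.

\subsection{Local cohomology and closures of parameter ideals}

For an $R$-module $M$, let
\[
\varphi_{\ux}\colon M\to H^d_\fm(M),\qquad z\mapsto\Big[\frac{z}{x_1\cdots x_d}\Big].
\]
If $\underline y$ is a system of parameters with $y_i=\sum_j a_{ij}x_j$, then $\varphi_{\ux}(z)=\varphi_{\underline y}(\det(a_{ij})z)$. Hence, for a submodule $N\subseteq H^d_\fm(R)$, the ideal
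\[
\fq^N:=\varphi_{\ux}^{-1}(N)
\]
depends only on $\fq$ and $N$. For $N=0$ it is the \emph{limit closure} $\qlim$. The map $\varphi_{\ux}$ embeds $\fq^N/\qlim$ in $N$, and $N$ is the increasing union of the modules $\varphi_{\ux^n}(\fq_n^N)$.

\begin{thm}[{\cite[Lemma 2.3]{CHL99}, \cite[Corollary 3.3]{CN03}}]\label{thm:CN}
We have $\ell(R/\fq)\ge e(\fq)\ge\ell(R/\qlim)$ for all $\fq$. If $\widehat R$ is unmixed and $e(\fq)-\ell(R/\qlim)$ is bounded, then $R$ is generalized Cohen--Macaulay.
\end{thm}

\begin{lem}[cf. {\cite[Lemma 2.4]{GMMQS26}}]\label{lem:lim}
If $\fm\qlim\subseteq\fq$ for all $\fq$, then $R$ is Buchsbaum.
\end{lem}

\begin{proof}
Let $J=(x_1,\dots,x_{d-1})$. For every $n$ we have $J:x_d\subseteq(J,x_d^n)^{\lim}$. Thus $\fm(J:x_d)\subseteq\bigcap_n(J,x_d^n)=J$, which is the criterion in Theorem \ref{thm:classical}(b); that criterion is valid over any local ring.
\end{proof}

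\subsection{Truncations and Koszul homology}

Represent $\RG M$ by the \v Cech complex on one fixed system of parameters. For a submodule $N\subseteq H^d_\fm(M)$, let $\tau^{<d,N}\RG M$ be the kernel of the surjection of complexes
\[
\RG M\to(H^d_\fm(M)/N)[-d].
\]
Its cohomology is $H^i_\fm(M)$ in degrees $i<d$ and $N$ in degree $d$. For $M=R$, the choices $N=0$, $0^*_{H^d_\fm(R)}$ and $0^F_{H^d_\fm(R)}$ give $\tau^{<d}$, the truncation $\tau^{<d,*}$ of \cite{BMS18}, and the truncation $\tau^{<d,F}$ of \cite{GMMQS26}.

Place the Koszul complex $K(\ux)$ in cohomological degrees $-d,\dots,0$. For a bounded complex $X$, put
\[
H_j(\ux;X)=h^{-j}(K(\ux)\otimes X),\qquad \chi_t(\ux;X)=\sum_{j\ge t}(-1)^{j-t}\ell(H_j(\ux;X)),
\]
the latter when the lengths are finite. For a finitely generated module $M$ of dimension $d$, Serre's formula \cite[Theorem 4.7.6]{BH98} reads
\begin{equation}\label{eq:serre}
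\chi_1(\ux;M)=\ell(M/\ux M)-e(\ux;M).
\end{equation}

\begin{lem}\label{lem:koszul}
Let $M$ be any $R$-module, $N\subseteq H^d_\fm(M)$ a submodule, and $T=\tau^{<d,N}\RG M$. The map $T\to M$ induces isomorphisms $H_j(\ux;T)\cong H_j(\ux;M)$ for $j\ge1$ and $H_0(\ux;T)\cong\varphi_{\ux}^{-1}(N)/\fq M$. In particular, for $M=R$,
\[
H_0(\ux;T)\cong\fq^N/\fq,\qquad \chi_1(\ux;T)=\ell(R/\fq)-e(\fq),\qquad \chi_0(\ux;T)=e(\fq)-\ell(R/\fq^N).
\]
\end{lem}

\begin{proof}
Put $Q=H^d_\fm(M)/N$. We have $K(\ux)\otimes\RG M\simeq K(\ux)\otimes M$. Also $H_j(\ux;Q[-d])=0$ for $j\ge1$, and $H_0(\ux;Q[-d])=0:_Q\fq$. The long exact sequence therefore gives the isomorphisms for $j\ge1$, and an exact sequence
\[
0\to H_0(\ux;T)\to M/\fq M\to Q.
\]
The last map comes from the natural map from top Koszul cohomology to top \v Cech cohomology, which is $\varphi_{\ux}$ up to sign. The formulas now follow from \eqref{eq:serre}.
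\end{proof}

\begin{rmk}\label{rmk:complete}
Extension is a bijection between the parameter ideals of $R$ and those of $\widehat R$. It preserves colengths and multiplicities, and it commutes with $\fq\mapsto\fq^N$. In characteristic $p$, extension also commutes with the Frobenius closure of $\fm$-primary ideals, by faithful flatness. Moreover $H^i_\fm(\rperf)=\varinjlim_F H^i_\fm(R)$ is unchanged by completing $R$. We may therefore assume that $R$ is complete in the proofs of Sections \ref{sec:complexes} and \ref{sec:main}.
\end{rmk}

\section{Buchsbaum theory relative to a submodule}\label{sec:complexes}

In this section $R$ may have any characteristic.

\subsection{Complexes with finite length cohomology}

Call $X\in D(R)$ \emph{admissible} if every $h^i(X)$ has finite length and $h^i(X)=0$ unless $1\le i\le d$.

\begin{lem}\label{lem:bound}
Let $X$ be admissible. For $t=0,1$ and every $\ux$,
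\[
\chi_t(\ux;X)\le\sum_{i=1}^d\binom{d-1}{i+t-1}\ell(h^i(X)).
\]
Equality holds when $\ux$ is replaced by $\ux^n$ with $n\gg0$.
\end{lem}

\begin{proof}
Let $X'\to X\to X''\xrightarrow{+1}$ be a triangle of admissible complexes. By the long exact sequence, $\chi_t(\ux;X')-\chi_t(\ux;X)+\chi_t(\ux;X'')$ is the length of the image of $H_t(\ux;X'')\to H_{t-1}(\ux;X')$. Hence $\chi_t$ is subadditive. The complex $X$ is an iterated extension of complexes $k[-i]$, each occurring $\ell(h^i(X))$ times, and
\[
\chi_t(\ux;k[-i])=\sum_{l\ge i+t}(-1)^{l-i-t}\binom dl=\binom{d-1}{i+t-1}.
\]
This proves the inequality.

The module $\Hom_{D(R)}(X,X)$ has finite length. So for $n\gg0$, multiplication by each $x_i^n$ on $X$ is zero in $D(R)$. Taking cones one at a time gives $K(\ux^n)\otimes X\simeq\bigoplus_l X[l]^{\oplus\binom dl}$. Thus $\ell(H_j(\ux^n;X))=\sum_i\binom d{i+j}\ell(h^i(X))$, and equality follows.
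\end{proof}

The next proposition is the main tool. Its proof passes from a complex to a module by cutting off a free resolution, a device familiar from Horrocks' work \cite{Hor64} over regular local rings.

\begin{prp}\label{prp:complex}
For an admissible complex $X$, the following are equivalent.
\begin{enumerate}
\item $\chi_0(\ux;X)$ is constant.
\item $\ell(H_0(\ux;X))$ is constant.
\item $\fm H_0(\ux;X)=0$ for all $\ux$.
\item $X\in D(k)$.
\end{enumerate}
\end{prp}

\begin{proof}
Assume (d). Lifting $\ux$ to $A$ and computing in $D(A)$, we get $H_0(\ux;X)\cong\bigoplus_i h^i(X)^{\oplus\binom di}$. This gives (b) and (c).

Next, $\ell(H_0(\ux;X))=\chi_0(\ux;X)+\chi_1(\ux;X)$. By Lemma \ref{lem:bound}, the two summands attain their maxima simultaneously. If the sum is constant, then both are always maximal. So (b) implies (a).

It remains to show that each of (a) and (c) implies (d). Write $R=A/I$, and let $B$ be the quotient of $A$ by a maximal regular sequence in $I$. Then $B$ is Cohen--Macaulay of dimension $d$, and $R$ is a quotient of $B$. Every system of parameters $\underline y$ of $B$ maps to a system of parameters $\ux$ of $R$, and $H_j(\underline y;X)=H_j(\ux;X)$.

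Choose a bounded above complex $P$ of finitely generated free $B$-modules with $P\simeq X[1]$ in $D(B)$. Put $M=\operatorname{coker}(P^{-1}\to P^0)$. After adding to $P$ the complex $B\xrightarrow{=}B$ in degrees $0$ and $1$, we may assume that $B$ is a direct summand of $M$. Then $M$ and $B$ have the same systems of parameters. Since $P$ is exact in negative degrees, it is quasi-isomorphic to $0\to M\to P^1\to P^2\to\cdots$. Hence there is a triangle
\[
X[1]\to M\to Q\xrightarrow{+1}
\]
in which $Q=P^{\ge1}[1]$ is a bounded complex of free $B$-modules in degrees $\ge0$.

Because $B$ is Cohen--Macaulay, $\RG Q$ has no cohomology in degrees $<d$, and $K(\underline y)\otimes Q\simeq Q/\underline yQ$ has none in negative degrees. Moreover $\RG X[1]\simeq X[1]$, and this complex has cohomology only in degrees $<d$. The two long exact sequences give
\begin{equation}\label{eq:realize}
X[1]\simeq\tau^{<d}\RG M,\qquad H_j(\ux;X)\cong H_{j+1}(\underline y;M)\quad(j\ge0).
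\end{equation}

By \eqref{eq:realize} and \eqref{eq:serre}, we have $\chi_0(\ux;X)=\ell(M/\underline yM)-e(\underline y;M)$. So (a) implies that $M$ is Buchsbaum. Also $H_0(\ux;X)\cong H_1(\underline y;M)$ surjects onto $0:_{M/(y_1,\dots,y_{d-1})M}y_d$. So (c) implies that $M$ is Buchsbaum, by Theorem \ref{thm:classical}(b). In either case, Theorem \ref{thm:classical}(c) and \eqref{eq:realize} give $X\in D(k)$.
\end{proof}

\subsection{The ideals $\fq^N$}

We first treat ideals lying between $\qlim$ and $\fq^N$. The argument is that of \cite[Proposition 3.6]{MQ22} and \cite[Theorem 3.9]{GMMQS26}.

\begin{lem}\label{lem:between}
Assume that $\widehat R$ is unmixed, and let $N\subseteq H^d_\fm(R)$ be a submodule. For each $\fq$, let $\fq^c$ be an ideal with $\qlim\subseteq\fq^c\subseteq\fq^N$. Suppose that, for every $\ux$, each element of $N$ lies in $\varphi_{\ux^n}(\fq_n^c)$ for all $n\gg0$. The following are equivalent.
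\begin{enumerate}
\item $e(\fq)-\ell(R/\fq^c)$ is constant.
\item $\ell(\fq^c/\fq)$ is constant.
\item $R$ is Buchsbaum and $\varphi_{\ux}(\fq^c)=N$ for all $\ux$.
\end{enumerate}
When they hold, $N$ has finite length and $\fq^c=\fq^N$ for all $\fq$.
\end{lem}

\begin{proof}
Let $X=\tau^{<d}\RG R$. Lemma \ref{lem:koszul} gives
\begin{align*}
e(\fq)-\ell(R/\fq^c)&=\chi_0(\ux;X)+\ell(\varphi_{\ux}(\fq^c)),\\
\ell(\fq^c/\fq)&=\ell(H_0(\ux;X))+\ell(\varphi_{\ux}(\fq^c)).
\end{align*}
By Theorem \ref{thm:CN}, we have $\ell(H_0(\ux;X))\ge\chi_0(\ux;X)=e(\fq)-\ell(R/\qlim)\ge0$. So under (a) or (b), both $e(\fq)-\ell(R/\qlim)$ and $\ell(\varphi_{\ux}(\fq^c))$ are bounded. Then $R$ is generalized Cohen--Macaulay and $N$ has finite length. Both of these conclusions also hold under (c), so we may assume them. As $H^0_\fm(R)=0$, the complex $X$ is admissible.

In each displayed sum, both terms attain their maxima at $\ux^n$ for $n\gg0$, and the maximum of the second term is $\ell(N)$. Hence the sum is constant exactly when its first term is constant and $\varphi_{\ux}(\fq^c)=N$ for all $\ux$. By Proposition \ref{prp:complex} and Theorem \ref{thm:classical}, the first term is constant exactly when $R$ is Buchsbaum. Finally, (c) gives $\fq^c=\fq^N$ because $\fq^c$ contains $\ker\varphi_{\ux}$.
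\end{proof}

\begin{thm}\label{thm:N}
Let $(R,\fm,k)$ be a local ring of dimension $d>0$ such that $\widehat R$ is unmixed. For any submodule $N\subseteq H^d_\fm(R)$, the following are equivalent.
\begin{enumerate}
\item $e(\fq)-\ell(R/\fq^N)$ is constant.
\item $\ell(\fq^N/\fq)$ is constant.
\item $\fm\fq^N\subseteq\fq$ for all $\fq$.
\item $\tau^{<d,N}\RG R\in D(k)$.
\item $R$ is Buchsbaum and $\varphi_{\ux}(\fq^N)=N$ for all $\ux$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=\tau^{<d,N}\RG R$. By Lemma \ref{lem:between}, conditions (a), (b) and (e) are equivalent and imply that $T$ is admissible. Under (c), the ring is Buchsbaum by Lemma \ref{lem:lim}, and $\fm$ kills $N=\bigcup_n\varphi_{\ux^n}(\fq_n^N)$. Thus under (c) or (d) the Artinian modules $h^i(T)$ are killed by $\fm$, and $T$ is again admissible. For admissible $T$, Lemma \ref{lem:koszul} identifies (a)--(d) with the four conditions of Proposition \ref{prp:complex}.
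\end{proof}

\begin{rmk}
For $N=0$, Theorem \ref{thm:N} consists of known characterizations of Buchsbaum rings; condition (a) is due to Cuong and Loan \cite{CL04}. For $R$ excellent of characteristic $p$ and $N=0^*_{H^d_\fm(R)}$, one has $\fq^N=\fq^*$, and we recover the main theorem of \cite{MQ22}. If $\mathcal B$ is a balanced big Cohen--Macaulay $R$-algebra and $N=\ker(H^d_\fm(R)\to H^d_\fm(\mathcal B))$, then $\fq^N$ is the contraction of $\fq\mathcal B$. This gives a version of that theorem in every characteristic.
\end{rmk}

\section{Proofs of the main theorems}\label{sec:main}

From now on $R$ has characteristic $p>0$. We write $\rperf=\varinjlim_F R$; it is a local ring with maximal ideal $\fm_\perf$ and residue field $k_\perf$. The Frobenius closure $J^F$ of an ideal is the contraction of $J\rperf$. Likewise $0^F_{H^i_\fm(R)}$, the set of elements killed by a power of Frobenius, is the kernel of $H^i_\fm(R)\to H^i_\fm(\rperf)$. We fix the notation
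\[
N=0^F_{H^d_\fm(R)},\qquad T=\tau^{<d,F}\RG R,\qquad Y=\tau^{<d}\RG\rperf.
\]

\subsection{Comparing the closures}

Let $\mathfrak L(\fq)$ be the kernel of $\varphi_{\ux}\colon\rperf\to H^d_\fm(\rperf)$. It is an ideal of $\rperf$ that contains $\qlim\rperf$, and its contraction to $R$ is $\fq^N$. Therefore
\begin{equation}\label{eq:chain}
\qlim\subseteq\qs\subseteq\qlf\subseteq\fq^N.
\end{equation}
The following standard fact (cf. \cite[Lemma 3.2]{GMMQS26}) shows that Lemma \ref{lem:between} applies to both $\qs$ and $\qlf$.

\begin{lem}\label{lem:exhaust}
For every $\ux$, each $\eta\in N$ lies in $\varphi_{\ux^n}(\fq_n^F)$ for all $n\gg0$.
\end{lem}

\begin{proof}
Put $x=x_1\cdots x_d$. Write $\eta=[r/x^a]$, and choose $e$ with $F^e(\eta)=0$. For $s\gg0$ we have $r^{p^e}x^{sp^e}\in\fq_{(a+s)p^e}$. Hence $rx^s\in\fq_{a+s}^F$, and $\eta=\varphi_{\ux^{a+s}}(rx^s)$.
\end{proof}

Parts (a) and (b) of the next lemma follow the proof of \cite[Lemma 3.3]{BMS18}.

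\begin{lem}\label{lem:perf}
Let $R$ be generalized Cohen--Macaulay. For $i<d$, let $V^i=H^i_\fm(\rperf)$, and let $W^i\subseteq V^i$ be the image of $H^i_\fm(R)$.
\begin{enumerate}
\item $\fm_\perf V^i=0$.
\item $Y\simeq\bigoplus_{i<d}V^i[-i]$ in $D(R)$.
\item $W^i$ spans $V^i$ over $k_\perf$.
\item If $k$ is perfect or $R$ is weakly $F$-nilpotent, then $W^i=V^i$.
\end{enumerate}
\end{lem}

\begin{proof}
Frobenius is bijective on $V^i$, and $V^i$ is the increasing union of the sets $F^{-e}(W^i)$. Choose $n$ with $\fm^nW^i=0$. Let $v\in V^i$ and $c\in\fm_\perf$. For $e\gg0$ we have $F^e(v)\in W^i$ and $c^{p^e}\in\fm^n\rperf$. Then $F^e(cv)=0$, so $cv=0$. This proves (a).

By \cite[Proposition 3.1]{BMS18}, if $C\to C'$ is a surjection of perfect $\mathbb F_p$-algebras, then any object of $D^b(C)$ whose cohomology modules are $C'$-modules comes from $D^b(C')$. Applying this to $\rperf\to k_\perf$ gives (b).

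The span $k_\perf W^i$ is a finite-dimensional vector space over a perfect field, and $F$ restricts to an injective $p$-linear endomorphism of it. Such an endomorphism is bijective. Hence $F^{-e}(W^i)\subseteq k_\perf W^i$ for all $e$, which proves (c). For (d), if $k$ is perfect then $W^i$ is already a $k_\perf$-subspace, and if $R$ is weakly $F$-nilpotent then $V^i=0$.
\end{proof}

\begin{thm}\label{thm:closures}
Let $R$ be a Buchsbaum ring of characteristic $p>0$. Then $\qlf=\fq^N$ for every parameter ideal $\fq$. If $k$ is perfect or $R$ is weakly $F$-nilpotent, then $\qs=\qlf=\fq^N$.
\end{thm}

\begin{proof}
Let $X=\tau^{<d}\RG R$. By Lemma \ref{lem:koszul}, applying $H_0(\ux;-)$ to $X\to Y$ gives the natural map
\[
\theta\colon\qlim/\fq\longrightarrow\mathfrak L(\fq)/\fq\rperf.
\]
We claim that the image of $\theta$ generates the target over $\rperf$. For $0\le i<d$, the modules $H^i_\fm(R)$ and $V^i$ are killed by $\fq$. So the truncation triangles give a commutative diagram with exact rows
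\[
\begin{tikzcd}
H_0(\ux;\tau^{\le i-1}X)\arrow[r]\arrow[d,"\theta_{i-1}"]&H_0(\ux;\tau^{\le i}X)\arrow[r,"\pi"]\arrow[d,"\theta_i"]&H^i_\fm(R)^{\oplus\binom di}\arrow[d,"\gamma"]\\
H_0(\ux;\tau^{\le i-1}Y)\arrow[r]&H_0(\ux;\tau^{\le i}Y)\arrow[r]&(V^i)^{\oplus\binom di}.
\end{tikzcd}
\]
The bottom row is $\rperf$-linear. Since $R$ is Buchsbaum, $X\in D(k)$. Thus $\tau^{\le i}X\to H^i_\fm(R)[-i]$ has a section in $D(A)$, and $\pi$ is surjective. By Lemma \ref{lem:perf}(c), the image of $\gamma\pi$ generates $(V^i)^{\oplus\binom di}$ over $\rperf$. Hence $H_0(\ux;\tau^{\le i}Y)$ is generated by the image of $\theta_i$ together with the image of $H_0(\ux;\tau^{\le i-1}Y)$. By induction on $i$, starting from $\tau^{\le-1}Y=0$, it is generated by the image of $\theta_i$ alone. The case $i=d-1$ is the claim.

The claim says that $\mathfrak L(\fq)=\qlim\rperf$. Contracting to $R$ gives $\fq^N=\qlf$.

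If $k$ is perfect or $R$ is weakly $F$-nilpotent, then each $\gamma$ is surjective by Lemma \ref{lem:perf}(d). The same induction shows that $\theta$ is surjective. Given $r\in\fq^N$, choose $w\in\qlim$ with the same class as $r$ in $\mathfrak L(\fq)/\fq\rperf$. Then $r-w\in\fq^F$, so $r\in\qs$.
\end{proof}

\subsection{The ideals $\qlf$ and $\qs$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each of the four conditions implies that $R$ is Buchsbaum. For (a) and (b) this follows from Lemmas \ref{lem:between} and \ref{lem:exhaust}, for (c) from Lemma \ref{lem:lim}, and for (d) from Theorem \ref{thm:N}. So we may assume that $R$ is Buchsbaum. Then $\qlf=\fq^N$ for all $\fq$ by Theorem \ref{thm:closures}, and Theorem \ref{thm:N} gives the equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The labels refer to Theorem \ref{thm:source}. By Lemmas \ref{lem:between} and \ref{lem:exhaust}, conditions (a) and (b) are equivalent, and they imply $\qs=\fq^N$ for all $\fq$. In that case (d) holds by Theorem \ref{thm:N}, and $\qs=\qlf$ is Frobenius closed by \eqref{eq:chain}. Conversely, if every $\qs$ is Frobenius closed, then $\qs=\qlf$, so (d) implies (a) by Theorem \ref{thm:A}. Theorem \ref{thm:A} also shows that (d) implies (c), since $\qs\subseteq\qlf$.

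Finally, suppose that (c) holds and that $k$ is perfect or $R$ is weakly $F$-nilpotent. Then $R$ is Buchsbaum by Lemma \ref{lem:lim}, so $\qs=\fq^N$ for all $\fq$ by Theorem \ref{thm:closures}. Theorem \ref{thm:N} now gives (a).
\end{proof}

\subsection{The ideals $\fq^F$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The map of \v Cech complexes $\RG R\to\RG\rperf$ carries $T$ into $Y$. Complete the resulting map to a triangle
\[
U\to T\to Y\xrightarrow{+1}.
\]
Since $R\to\rperf$ and $H^d_\fm(R)/N\to H^d_\fm(\rperf)$ are injective, $U[1]\simeq Y/T$ is a subcomplex of $\RG(\rperf/R)$, and the quotient is concentrated in degree $d$. Also, $U[1]$ has no cohomology in degrees $\ge d$. Hence
\[
U[1]\simeq\tau^{<d}\RG(\rperf/R).
\]
We must therefore show that $e(\fq)-\ell(R/\fq^F)$ is constant if and only if $U\in D(k)$. The rest of the proof uses only that $R$ is generalized Cohen--Macaulay of positive depth, so we may complete $R$.

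Either condition forces $N$ to have finite length. Indeed, if $U\in D(k)$, then $\fm N=0$ because $h^d(U)\to N$ is onto. If $e(\fq)-\ell(R/\fq^F)$ is constant, then $\ell(\fq^F/\fq)$ is bounded, because $\ell(R/\fq)-e(\fq)=\chi_1(\ux;\tau^{<d}\RG R)$ is bounded by Lemma \ref{lem:bound}. Then $\ell(N)<\infty$ by Lemma \ref{lem:exhaust}. So we may assume that $T$ is admissible.

The cohomology of $Y$ can have infinite length when $k$ is imperfect, so we pass to a finite part of it. By Lemma \ref{lem:perf}(b), we may replace $Y$ in $D(R)$ by a complex of $k$-vector spaces with zero differential, in degrees $0,\dots,d-1$. Represent $T\to Y$ by a chain map from a resolution of $T$ by finitely generated free modules. Its image $Y_0$ is finite-dimensional, and $Y=Y_0\oplus Y_1$ for a complex of vector spaces $Y_1$. Then $U\simeq U_0\oplus Y_1[-1]$, where
\[
U_0\to T\to Y_0\xrightarrow{+1}
\]
is a triangle. The complex $U_0$ is admissible. By \eqref{eq:eval}, $U\in D(k)$ if and only if $U_0\in D(k)$.

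By Lemma \ref{lem:koszul}, we have $H_0(\ux;T)=\fq^N/\fq$ and $H_0(\ux;Y_0)\subseteq H_0(\ux;Y)\subseteq\rperf/\fq\rperf$. So the kernel of $H_0(\ux;T)\to H_0(\ux;Y_0)$ is $\fq^F/\fq$. This gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_1(\ux;U_0)\to H_1(\ux;T)\to H_1(\ux;Y_0)\to H_0(\ux;U_0)\to\fq^F/\fq\to0.
\end{equation}
Taking lengths, $\ell(\fq^F/\fq)=\chi_0(\ux;U_0)-\chi_1(\ux;Y_0)+\chi_1(\ux;T)$. Since $\chi_1(\ux;T)=\ell(R/\fq)-e(\fq)$, we obtain
\[
e(\fq)-\ell(R/\fq^F)=\chi_0(\ux;U_0)-\chi_1(\ux;Y_0).
\]
The last term is constant because $Y_0$ is a complex of vector spaces. Proposition \ref{prp:complex}, applied to $U_0$, now gives the equivalence.

Suppose that $U_0\in D(k)$. Then $\fm$ kills $H_0(\ux;U_0)$, and hence it kills $\fq^F/\fq$ by \eqref{eq:les}. Moreover, both maps in $H_0(\ux;U_0)\to h^d(U_0)\to N$ are surjective. By naturality, their composite is, up to sign, the map $H_0(\ux;U_0)\to\fq^F/\fq$ followed by $\varphi_{\ux}$. Thus $\varphi_{\ux}(\qs)=N$ for all $\ux$. By Lemma \ref{lem:between}, $R$ is $F$-Buchsbaum if and only if it is Buchsbaum.
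\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that Theorem \ref{thm:B} is sharp. They share the following construction. Let $(S,\fn)$ be a two-dimensional complete Cohen--Macaulay local domain with an $F$-finite coefficient field $L$. Let $k\subseteq L$ be a subfield with $[L:k]<\infty$, let $I$ be an $\fn$-primary ideal, and put
\[
R=k+I\subseteq S.
\]
For parameters $f,g\in I$, the ring $S$ is finite over $k\llbracket f,g\rrbracket\subseteq R$. So $R$ is an $F$-finite complete local domain of dimension two, with maximal ideal $\fm=I$. We have $H^2_\fm(R)=H^2_\fn(S)$, and $H^1_\fm(R)\cong S/R$ is killed by $\fm$. Hence $R$ is Buchsbaum by Theorem \ref{thm:classical}(c). For $\fq=(f,g)R$ we have $\qlim=\fq S$. Furthermore,
\begin{equation}\label{eq:residue}
\text{if $\lambda,\mu\in S_\perf$ and $\lambda f+\mu g\in\fq^F$, then the residues of $\lambda$ and $\mu$ lie in $k_\perf$.}
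\end{equation}
Indeed, $\lambda f+\mu g=\lambda'f+\mu'g$ for some $\lambda',\mu'\in\rperf$. Since $f,g$ is a regular sequence on $S_\perf$, we get $\lambda-\lambda'\in gS_\perf$ and $\mu-\mu'\in fS_\perf$.

\begin{xmp}[In every characteristic, condition (d) does not imply $F$-Buchsbaum]\label{ex:d-not-a}
Let $k=\mathbb F_p(s)$ and $L=\mathbb F_{p^2}(s)$, and fix $\omega\in\mathbb F_{p^2}\smallsetminus\mathbb F_p$. Put $\beta=\omega s^{1/p}$ and $b=\beta^p\in L$. Since $L_\perf=k_\perf\oplus\omega k_\perf$ and $L+k_\perf=k_\perf\oplus\omega k$, we have
\begin{equation}\label{eq:beta}
\beta\notin L+k_\perf.
\end{equation}
Let $V\subseteq L[u,v]$ be the $p$th Veronese subring, and put $t=v^p-bu^p\in V$. Let $S$ be the completion of $V[x]/(x^{p+1}-t)$ at the origin. It is Cohen--Macaulay of dimension two. Away from the origin, $\Spec V$ is regular, the divisor $t=0$ is regular because $b\notin L^p$, and the cover is \'etale off this divisor. So $S$ has an isolated singularity and is a normal domain. Take $R=k+\fn$.

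We compute $N$. Let $H$ be the top local cohomology of $V$, namely the part of $H^2_{(u,v)}(L[u,v])$ in degrees $-p,-2p,\dots$. Then $H^2_\fn(S)=\bigoplus_{j=0}^pHx^j$. Frobenius maps the summand $H$ injectively to itself. For $1\le j\le p$,
\[
F(\eta x^j)=t^{j-1}F(\eta)\,x^{p+1-j}=F\big((v-\beta u)^{j-1}\eta\big)\,x^{p+1-j},
\]
where the last Frobenius is the injective one on $H^2_{(u,v)}(L(\beta)[u,v])$. The elements $1,\beta,\dots,\beta^{p-1}$ are linearly independent over $L$, and $j-1<p$. So $F(\eta x^j)=0$ if and only if $(u,v)^{j-1}\eta=0$, that is, if and only if $\eta$ is concentrated in degrees $\ge-j$. Distinct summands map to distinct summands, so $\ker F=H_{-p}x^p$. The $x^p$-component of the image of $F$ is $F(H)x^p$, and $F(H)$ lies in degrees $\le-p^2$. Hence the kernel and image of $F$ meet trivially, and $N=H_{-p}x^p$. In particular $\fn N=0$.

Let $f,g$ be any parameters of $R$. Since they kill $N$ and $S$ is Cohen--Macaulay, every element of $N$ has the form $[r/(fg)]$ with $r\in S$. Here $r$ is not a unit, since no power of Frobenius kills $[1/(fg)]$. Thus $r\in R$. By Theorem \ref{thm:N}(e), we have $\tau^{<2,F}\RG R\in D(k)$.

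Now put $y=u^p$, $z=u^{p-1}v$ and $\fq=(x,y)R$. Then $z^p=by^p+xy^{p-1}x^p$. So $z\in\fq^N=\qlf$, and
\[
z=(xy^{p-1})^{1/p}x+\beta y\quad\text{in }S_\perf.
\]
If $z\in\qs=\fq^F+\fq S$, then $z-\lambda x-\mu y\in\fq^F$ for some $\lambda,\mu\in S$. By \eqref{eq:residue} this gives $\beta\in L+k_\perf$, contrary to \eqref{eq:beta}. Hence $\qs\ne\qlf$, and $R$ is not $F$-Buchsbaum by Theorem \ref{thm:B}.
\end{xmp}

\begin{xmp}[The containments $\fm\qs\subseteq\fq$ do not imply condition (d)]\label{ex:c-not-d}
Let $k=\mathbb F_2(s_1,\dots,s_4)$ and $L=\mathbb F_4(s_1,\dots,s_4)$, and fix $\omega\in\mathbb F_4\smallsetminus\mathbb F_2$. Put $\alpha=s_1^{1/2}+\omega s_2^{1/2}$ and $\beta=s_3^{1/2}+\omega s_4^{1/2}$. We claim that
\begin{equation}\label{eq:indep}
\text{if $c,c'\in L$ and $c\alpha+c'\beta\in L+k_\perf$, then $c=c'=0$.}
\end{equation}
Let $\pi\colon L_\perf=k_\perf\oplus\omega k_\perf\to k_\perf$ take the coefficient of $\omega$. The hypothesis gives
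\[
\pi(c)s_1^{1/2}+\pi(\omega c)s_2^{1/2}+\pi(c')s_3^{1/2}+\pi(\omega c')s_4^{1/2}\in k.
\]
The four coefficients lie in $k$, so they vanish. This forces $c=c'=0$.

Inside $S'=L(\alpha,\beta)\llbracket x,y\rrbracket$, let $z=\alpha x+\beta y$ and $S=L\llbracket x,y\rrbracket\oplus L\llbracket x,y\rrbracket z$. Take $I=(x,y)S$, which contains $\fn^2$, and let $R=k+I$. The ring $S'$ is regular and its squares lie in $S$, so $N$ is the kernel of $H^2_\fn(S)\to H^2_\fn(S')$. For $\eta,\eta'\in H^2_{(x,y)}(L\llbracket x,y\rrbracket)$, this map sends $\eta+\eta'z$ to $\eta+\alpha x\eta'+\beta y\eta'$. The elements $1,\alpha,\beta$ are linearly independent over $L$ by \eqref{eq:indep}. Therefore
\[
N=L\cdot[z/(xy)]\ne0.
\]

For $\fq=(x,y)R$ we have $\qlim=\fm$ and $1\notin\fq^N$. So $\varphi_{x,y}(\fq^N)=0$, and $\tau^{<2,F}\RG R\notin D(k)$ by Theorem \ref{thm:N}.

Now let $\fq=(f,g)R$ be any parameter ideal. Then $\fm\qlim=If+Ig\subseteq\fq$. Write $f=f_1x+f_2y$ and $g=g_1x+g_2y$ with coefficients in $S$, and put $\Delta=f_1g_2+f_2g_1$. We have
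\[
\Delta x=g_2f+f_2g,\qquad\Delta y=g_1f+f_1g,\qquad[z/(xy)]=[\Delta z/(fg)].
\]
Any $w\in\fq^F$ therefore has the form $w=c\Delta z+\lambda f+\mu g$ with $c\in L$ and $\lambda,\mu\in S$. In $S_\perf$ this reads
\[
w=(\lambda+cg_2\alpha+cg_1\beta)f+(\mu+cf_2\alpha+cf_1\beta)g.
\]
By \eqref{eq:residue} and \eqref{eq:indep}, all of $cf_1,cf_2,cg_1,cg_2$ lie in $\fn$. Hence $c\Delta zI\subseteq\fn^2f+\fn^2g\subseteq\fq$, and so $\fm w\subseteq\fq$. Thus $\fm\qs\subseteq\fq$ for every $\fq$.
\end{xmp}

\begin{xmp}[Non-Buchsbaum rings with $e(\fq)=\ell(R/\fq^F)$ for all $\fq$]\label{ex:cancel}
Let $k$ be a field of characteristic $p$, and let $P$ be either $k\llbracket x,y\rrbracket$ or $k\llbracket x,y,t\rrbracket$. Consider the subrings of $P\times P$ given by
\[
R=\{(a,b):a-b\in(x^2,y)\}\ \subseteq\ R'=\{(a,b):a-b\in(x,y)\}.
\]
The ring $R'$ is a completed Stanley--Reisner ring, hence $F$-pure, and its $p$th powers lie in $R$. So $\fq^F=\fq R'\cap R$. Both $R'/R$ and $(P\times P)/R'$ are isomorphic to $C=P/(x,y)$.

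Put $n=\ell(C/\fq C)$. Since $C$ is a field or a discrete valuation ring, of dimension $d-2$, we have $\ell(H_1(\ux;C))=2n$. As $P\times P$ is a maximal Cohen--Macaulay $R$-module, the Koszul long exact sequence gives $\ell(R'/\fq R')=e(\fq)+2n-n$. Therefore
\[
\ell(R/\fq^F)=\ell(R'/\fq R')-n=e(\fq).
\]
On the other hand, $H^{d-1}_\fm(R)\cong H^{d-2}_\fm(P/(x^2,y))$. For $d=2$, the ring $R$ satisfies the conditions of Theorem \ref{thm:C} and is not Buchsbaum. For $d=3$, it is not even generalized Cohen--Macaulay.
\end{xmp}

The last example explains Definition \ref{def:Dk}. For modules, the failure of the $\Ext$ surjectivity criterion over singular rings is known; see Goto \cite{Got90}.

\begin{xmp}[A weakly $F$-nilpotent $F$-Buchsbaum ring whose truncation does not split in $D(R)$]\label{ex:DR}
Let $k=\mathbb F_2$, $E=k[u,v,w]/(u^3+v^3+w^3)$ and $P=k[x_1,y_1,x_2,y_2]$. We write $H^i(-)$ for local cohomology at the irrelevant ideal. Inside $H^3(k[u,v,w])$, the Frobenius action on $H^2(E)$ is
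\[
\eta\mapsto uF(u\eta)+vF(v\eta)+wF(w\eta).
\]
The three terms involve disjoint sets of monomials. So the kernel of this action is the socle $H^2(E)_0\cong k$.

Let $(S,\fn)$ be the local ring at the vertex of the Segre product $E\#P$. By the K\"unneth formula \cite[Theorem 4.1.5]{GW78}, its only nonzero local cohomology modules are $H^2(S)=H^2(E)_0$ and $H^5(S)=H^2(E)\#H^4(P)$. Put
\[
f=u^2x_1y_1+v^2x_2y_2\in\fn^2,\qquad R=S/fS.
\]
Then $R$ is $F$-finite of dimension $4$. Its nonzero lower local cohomology modules are $H^1(R)\cong k$, in degree $2$, and $H^2(R)\cong H^2(S)$. Frobenius kills both. So $R$ is weakly $F$-nilpotent and $\widehat R$ is unmixed.

We claim that $N=0$. Frobenius acts on $H^4(R)=0:_{H^5(S)}f$ by $fF$. Write $\zeta\in H^5(S)$ as $\sum_\mu\eta_\mu\otimes\mu$, where $\mu$ runs over the inverse monomials in $H^4(P)$ and $\deg\eta_\mu=\deg\mu\le-4$. Then
\[
fF(\zeta)=\sum_\mu\big(F(u\eta_\mu)\otimes x_1y_1\mu^2+F(v\eta_\mu)\otimes x_2y_2\mu^2\big).
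\]
The inverse monomials that appear are nonzero and pairwise distinct. If $fF(\zeta)=0$, then $u\eta_\mu=v\eta_\mu=0$, since Frobenius is injective on $H^2(E)$ in negative degrees. But $0:_{H^2(E)}(u,v)$ lies in degrees $-2,-1,0$. So $\zeta=0$, which proves the claim.

Apply $-\otimes^{\mathbf L}_SR$ to the triangle $k[-2]\to\mathbf R\Gamma_\fn S\to H^5(S)[-5]\xrightarrow{+1}$. Since $f$ is surjective on $H^5(S)$, we obtain
\[
\tau^{<4,F}\RG R=\tau^{<4}\RG R\simeq(k\otimes^{\mathbf L}_SR)[-2].
\]
In $D(S)$ we have $k\otimes^{\mathbf L}_SR\simeq k\oplus k[1]$. Choosing $A$ to map onto $\widehat S$, we see that the truncation lies in $D(k)$. So $R$ is Buchsbaum, and it is $F$-Buchsbaum by Theorem \ref{thm:B}.

Let $\nu$ be the common embedding dimension of $S$ and $R$. The space $\Hom_{D(R)}(k\otimes^{\mathbf L}_SR,k[1])=\Ext^1_S(k,k)$ has dimension $\nu$, whereas $\Hom_{D(R)}(k\oplus k[1],k[1])$ has dimension $\nu+1$. Hence the truncation is not isomorphic in $D(R)$ to a complex of $k$-vector spaces.
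\end{xmp}

\begin{thebibliography}{GMMQS26}

\bibitem[BH98]{BH98} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BMS18]{BMS18} B. Bhatt, L. Ma and K. Schwede, \emph{The dualizing complex of $F$-injective and Du Bois singularities}, Math. Z. \textbf{288} (2018); arXiv:1512.05374.

\bibitem[CHL99]{CHL99} N. T. Cuong, N. T. Hoa and N. T. H. Loan, \emph{On certain length functions associated to a system of parameters in local rings}, Vietnam J. Math. \textbf{27} (1999).

\bibitem[CL04]{CL04} N. T. Cuong and N. T. H. Loan, \emph{A characterization for pseudo Buchsbaum modules}, Japan. J. Math. \textbf{30} (2004).

\bibitem[CN03]{CN03} N. T. Cuong and L. T. Nhan, \emph{Pseudo Cohen--Macaulay and pseudo generalized Cohen--Macaulay modules}, J. Algebra \textbf{267} (2003).

\bibitem[GMMQS26]{GMMQS26} K. Goel, K. Maddox, L. E. Miller, P. H. Quy and A. Simpson, \emph{A Buchsbaum theory for Frobenius closure}, arXiv:2602.03947.

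\bibitem[Got90]{Got90} S. Goto, \emph{On the surjectivity criterion for Buchsbaum modules}, Proc. Amer. Math. Soc. \textbf{108} (1990), 641--646.

\bibitem[GW78]{GW78} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem[Hor64]{Hor64} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964).

\bibitem[HQ23]{HQ23} D. T. Huong and P. H. Quy, \emph{On the Frobenius closure of parameter ideals when the ring is $F$-injective on the punctured spectrum}, arXiv:2209.13872.

\bibitem[MQ22]{MQ22} L. Ma and P. H. Quy, \emph{A Buchsbaum theory for tight closure}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2108.02615.

\bibitem[Sch82]{Sch82} P. Schenzel, \emph{Applications of dualizing complexes to Buchsbaum rings}, Adv. Math. \textbf{44} (1982).

\bibitem[SV86]{SV86} J. St\"uckrad and W. Vogel, \emph{Buchsbaum rings and applications}, Springer, 1986.

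\bibitem[Tru86]{Tru86} N. V. Trung, \emph{Toward a theory of generalized Cohen--Macaulay modules}, Nagoya Math. J. \textbf{102} (1986).

\end{thebibliography}

\end{document}
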